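# A Borg–Marchenko theorem for singular Dirac operators: one ray and doubly exponential growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** The local Borg–Marchenko theorem of Brunnhuber, Eckhardt, Kostenko and Teschl requires four entire solutions of finite order, and a normalization along a number of rays that grows with the order. We show that normalization along one ray suffices, that no hypothesis on the second solutions is needed, and that finite order can be relaxed to growth $\exp\exp o(|z|)$ when the ray is the imaginary axis. Under the same hypotheses the spectral measure determines the operator. This also extends the uniqueness theorem obtained from de Branges' ordering theorem. The growth condition is sharp: uniqueness fails at $\exp\exp(\varepsilon|z|)$ for every $\varepsilon>0$.

## 1. Introduction

### Setting

Let
$$\tau=J\frac{d}{dx}+Q(x),\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},$$
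on $I=(a,b)$, where $-\infty\le a<b\le\infty$ and $Q$ is real, symmetric, locally integrable and trace-free. (The trace can always be removed by a gauge transformation.) Let $H$ be a self-adjoint realization with separated boundary conditions.

As in [1], we assume that the restriction of $H$ to $(a,c)$, $c\in I$, has discrete spectrum. Equivalently, $\tau u=zu$ has real entire solutions $\Theta(z,x)$, $\Phi(z,x)$ with
$$W(\Theta,\Phi)=\Theta_1\Phi_2-\Theta_2\Phi_1=1$$
such that $\Phi$ lies in the domain of $H$ near $a$. The *singular Weyl function* $M$ is defined by requiring that $\Psi=\Theta+M\Phi$ lie in the domain of $H$ near $b$. The *spectral measure* $\rho$ is obtained from $M$ by Stieltjes inversion. Put $E=\Phi_2-i\Phi_1$.

Objects belonging to a second such operator carry a tilde. We write
$$z=\lambda+iy=re^{i\phi},\qquad \Lambda(z)=(1+r^2)/y\quad (y>0).$$
A *proper sector* is a set $\delta\le\phi\le\pi-\delta$ with $\delta>0$. A *rotation* is a constant matrix $\Gamma=e^{\omega J}$ with $\omega\in\mathbb R$.

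For real entire $k$, replacing $\Phi$ by $e^k\Phi$ replaces $\rho$ by $e^{-2k}\rho$. A uniqueness theorem therefore needs a hypothesis that ties $\tilde\Phi$ to $\Phi$.

### Known results

For a regular endpoint, local uniqueness is due to Simon [12] for Schrödinger operators (see also Bennewitz [2]) and to Clark and Gesztesy [3] for Dirac operators. For a singular endpoint, the strongest results I know are the following.

* **Brunnhuber, Eckhardt, Kostenko and Teschl** [1, Theorem 7.2], following [6, 7]. Let $a=\tilde a$ and let $\Theta,\tilde\Theta,\Phi,\tilde\Phi$ have order at most $s$. Assume $\tilde\Phi_1/\Phi_1\to1$ along nonreal rays cutting the plane into sectors of opening less than $\pi/s$. Then the operators agree on $(a,c)$ if and only if, in every nonreal sector, $\tilde M-M=f+O(\Phi_1(z,c)^{-2})$ with $f$ entire of order at most $s$. Their uniqueness theorem for $\rho$ [1, Theorem 9.2] has the same hypotheses on $\Phi,\tilde\Phi$ and requires purely discrete spectra.
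* **Eckhardt, Kostenko and Teschl** [5, Corollary 4.2], using de Branges' ordering theorem [4]. If $\tilde E/E$ is of bounded type in $\mathbb C_+$ and $\rho=\tilde\rho$, then the operators agree up to a translation and a rotation.
* **Langer and Woracek** [8] prove local and global uniqueness for a class of canonical systems whose spectral measures have power growth.

The papers [5, 8] also treat weighted systems, which are not considered here.

### New results

Fix $\theta\in(0,\pi)$ and put
$$\beta=\frac{\pi}{2\max(\theta,\pi-\theta)}\in(\tfrac12,1].$$
Thus $\beta=1$ for the imaginary axis. Our two hypotheses, for some $x\in I$ and $\tilde x\in\tilde I$, are
$$\log\frac{\tilde\Phi_1(z,\tilde x)}{\Phi_1(z,x)}=-i(\tilde x-x)z+o(r)\quad\text{along the single ray }\phi=\theta,\tag{N}$$
with a continuous branch of the logarithm, and
$$\log^+\iint_{|z|<r}\left|\log\frac{|\tilde\Phi(z,\tilde x)|}{|\Phi(z,x)|}\right|d\lambda\,dy=o(r^\beta).\tag{G}$$
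Neither depends on the choice of $x,\tilde x$. Condition (N) holds if $\tilde\Phi_1(z,x)/\Phi_1(z,x)\to1$ along the ray. Condition (G) holds if $|\Phi|,|\tilde\Phi|\le\exp\exp o(r^\beta)$. In particular, it holds for every $\theta$ if $\Phi,\tilde\Phi$ have finite order (see Section 2).

**Theorem 1 (local uniqueness).** *Assume (N) and (G), and let $c\in I\cap\tilde I$. For $\gamma>0$ and real entire $f$, put*
$$R(z)=\big(\gamma^2\tilde M(z)-M(z)-f(z)\big)\,\Phi_1(z,c)^2 .$$
*The following are equivalent.*

*(i) $a=\tilde a$, and there is a rotation $\Gamma$ with $\tilde Q=\Gamma Q\Gamma^{-1}$ a.e. on $(a,c)$ that carries the boundary condition of $H$ at $a$ (if any) to that of $\tilde H$.*

*(ii) For some $\gamma,f$ we have $|R|\le C\Lambda$ in $\mathbb C_+$, and $R=O(1)$ at infinity in every proper sector.*

*(iii) For some $\gamma,f$ and some $s\ge1$,*
$$\log^+|R(z)|\le C\big(1+r^s+\log^+(1/y)\big),\qquad z\in\mathbb C_+,\tag{1}$$
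*and $\log^+|R|=o(r)$ along finitely many rays in $\mathbb C_+$ which, with their conjugates, cut the plane into sectors of opening less than $\pi/s$. If $s=1$, the imaginary axis alone is also allowed.*

*Under (iii), $\tilde\Phi=\gamma\Gamma\Phi$ on $\mathbb C\times(a,c]$ for a rotation $\Gamma$. If moreover $\tilde\Phi_1(z,c)/\Phi_1(z,c)\to1$ along $\phi=\theta$, then $\gamma=1$ and $\Gamma$ is the identity.*

**Theorem 2 (global uniqueness).** *Assume (N), (G) and $\rho=\tilde\rho$. Then $I=\tilde I$, $\tilde\Phi=\Gamma\Phi$ and $\tilde H=\Gamma H\Gamma^{-1}$ for a rotation $\Gamma$. If $\tilde\Phi_1(z,x)/\Phi_1(z,x)\to1$ along $\phi=\theta$, then $\tilde H=H$.*

**Theorem 3 (sharpness).** *Let $H$ be the free operator on $(0,\infty)$, with $\Phi=(\sin zx,\cos zx)^T$ and $M=i$ in $\mathbb C_+$.*

*(a) For every $\varepsilon>0$ there is an operator $\tilde H$ on $\mathbb R$ with $\tilde M=M$ such that, for $x>0$, $|\tilde\Phi(z,x)|\le\exp(C_xe^{\varepsilon r})$ and $\tilde\Phi_1(iy,x)/\Phi_1(iy,x)\to1$ as $y\to\infty$.*

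*(b) There is an operator $\tilde H$ on $\mathbb R$ with $\tilde M=M$ such that $\tilde\Phi$ has order $3$ and $|\tilde\Phi_1/\Phi_1|\to1$ along $\phi=\pi/3$.*

So for $\theta=\pi/2$, the $o(r)$ in (G) cannot be replaced by $\varepsilon r$. Condition (N) cannot in general be replaced by its real part. The $o(r)$ in (N) cannot be replaced by $\varepsilon r$ either, as small translations show.

Theorem 1 contains [1, Theorem 7.2] and its radial version [1, Theorem 8.6]. Theorem 2 contains [1, Theorem 9.2], without discreteness of the spectra. It also contains [5, Corollary 4.2]: bounded type implies (N) after a translation and makes the integral in (G) $O(r^3)$, whereas we allow $e^{o(r)}$.

**Method.** As in [1, 2, 7], we study entire functions built from the two fundamental systems. We collect them in the usual comparison matrix $P$ (compare [11]). The main new observation is that $\log\|P\|$ equals $|\mathrm{Re}\log(\tilde E/E)|$ up to a controlled error, so the latter is almost subharmonic across the real axis. This yields a Phragmén–Lindelöf principle for the *logarithm* of $\tilde E/E$. A Gaussian contour argument then replaces the ordering theorem.

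## 2. Preliminaries

Let $N$ be holomorphic in $\mathbb C\setminus\mathbb R$ with $N(\bar z)=\overline{N(z)}$. We say that $N$ has *jump* $\nu$, a locally finite real measure, if
$$N(z)-\int_{[-T,T]}\frac{d\nu(t)}{t-z}$$
extends holomorphically across $(-T,T)$ for every $T$. If $F$ is real entire, then $FN$ has jump $F\nu$.

We use the following standard facts.

* **(F1)** The map $Uu(\lambda)=\int_I\Phi(\lambda,x)^Tu(x)\,dx$ extends to a unitary map $L^2(I,\mathbb C^2)\to L^2(\rho)$ that carries $H$ to multiplication by $\lambda$ [1, Theorem 2.3].
* **(F2)** $\int|\Phi(\lambda,x)|^2(1+\lambda^2)^{-1}d\rho(\lambda)<\infty$ [1, Lemma 2.5].
* **(F3)** $M$ has jump $\rho$ [1, Theorem 2.8].
* **(F4)** For fixed $x$, the functions $m_-=-\Phi_2/\Phi_1$ and $m_+=\Psi_2/\Psi_1$ map $\mathbb C_+$ holomorphically into itself and tend to $i$ at infinity in proper sectors [3].

For the Phragmén–Lindelöf principle and indicator functions see [9].

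Put $E^\#=\Phi_2+i\Phi_1$. Then $E=-(m_-+i)\Phi_1$ and $E^\#=-(m_--i)\Phi_1$. Hence for $y\ge0$,
$$|E^\#|\le|E|,\qquad 0<|\Phi|\le|E|\le\sqrt2\,|\Phi|.$$
The differential equation gives $\partial_xE=-izE+(Q_{12}-iQ_{11})E^\#$. Therefore
$$\left|\log\frac{E(z,x)}{E(z,x_0)}+iz(x-x_0)\right|\le\left|\int_{x_0}^x\|Q\|\right|,\qquad y\ge0.\tag{2}$$
By (2) and (F4), conditions (N) and (G) do not depend on $x,\tilde x$, and we may replace $\Phi_1,\tilde\Phi_1$ by $E,\tilde E$ in (N).

From $W(\Psi,\Phi)=1$ we get
$$|\Phi|^2|\Psi|^2=\frac{(1+|m_-|^2)(1+|m_+|^2)}{|m_-+m_+|^2}.$$
The Schwarz–Pick lemma gives $(1+|m_\pm|^2)/\mathrm{Im}\,m_\pm\le C\Lambda$. Thus, locally uniformly in $x$,
$$|\Phi||\Psi|\le C\Lambda,\qquad|\Phi|\le C\Lambda|\Phi_1|\qquad\text{in }\mathbb C_+.\tag{3}$$
By (F4), also $|\Phi||\Psi|=O(1)$ at infinity in proper sectors.

**Comparison with the earlier hypotheses.** Since $\log|\Phi|$ is subharmonic and finite at $0$,
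$$\iint_{|z|<r}\big|\log|\Phi|\big|\le2\iint_{|z|<r}\log^+|\Phi|+Cr^2.$$
So the bound $\exp\exp o(r^\beta)$ on $\Phi,\tilde\Phi$ implies (G).

By (3) and $|\Theta||\Phi|\ge1$, we have $|M|=|W(\Theta,\Psi)|\le C\Lambda|\Theta|^2$. So if the four solutions and $f$ have order at most $s$, then (1) holds with any exponent larger than $s$. If they have exponential type, it holds with $s=1$. The function $f$ in [1] may be taken real, by symmetry. Hence the conditions of [1, Theorems 7.2 and 8.6] imply (iii).

Finally, suppose the zero-free function $\tilde E/E$ has bounded type. Then $\log(\tilde E/E)=-i(N_1-N_2)$ with Herglotz functions $N_j$. The Herglotz representation shows that $N_j(iy)/(iy)$ has a real limit and that $\iint_{|z|<r,\,y>0}\mathrm{Im}\,N_j=O(r^3)$. So (G) holds, and (N) holds with $\theta=\pi/2$ after a translation of $\tilde I$.

## 3. A Phragmén–Lindelöf lemma

The point of the next lemma is that $g$ is controlled on only one side of the quadrant. The proof combines quadratic means in the manner of Carleman with Borel's growth argument.

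**Lemma 4.** *Let $g$ be continuous in the closed quadrant $0\le\phi\le\pi/2$ and holomorphic inside, and let $h=\mathrm{Re}\,g$. Let $v\ge0$ be continuous in the closed right half-plane and subharmonic inside, with $v(\bar z)=v(z)$. Suppose that for some $n\ge0$:*

*(a) $|h|-C\le v\le|h|+C(1+r)^n\log(4/\phi)$ for $0<\phi\le\pi/2$;*

*(b) $|g(ir)|\le C(1+r)^n$;*

*(c) for all $\varepsilon,\delta>0$, we have $v=O(e^{\varepsilon r})$ in the half-plane and $g=O(e^{\varepsilon r})$ in $\delta\le\phi\le\pi/2$.*

*Then for every $n'>n$,*
$$\int_0^{\pi/2}\!\!\int_1^\infty|g(re^{i\phi})|^2\,r^{-2n'}\,\frac{dr}r\,d\phi<\infty .$$

*Proof.* For $\varepsilon>0$ let $F_\varepsilon(z)=e^{-\varepsilon z}z(1+z)^{-n'-1}$. Let $\|\cdot\|_\varepsilon$ be the norm of $L^2((0,\infty),F_\varepsilon(r)^2dr/r)$. Write $g_\phi(r)=g(re^{i\phi})$, and likewise $h_\phi$, $v_\phi$. Put
$$A=1+\int_0^\infty\frac{|g(ir)|^2\,r\,dr}{(1+r^2)^{n'+1}},\qquad X(\varepsilon)=2\|h_0\|_\varepsilon^2+A,\qquad L_\varepsilon(\phi)=\int_0^\infty|(gF_\varepsilon)(re^{i\phi})|^2\frac{dr}r .$$
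By (a)–(c), $A$ is finite and $X$ is finite and nonincreasing. We shall show that $X$ is bounded. Constants $C$ below do not depend on $\varepsilon$.

*Step 1: a contour rotation.* Let $0<\phi\le\pi/2$. In $\int_0^\infty g(e^{i\phi}\zeta)^2F_\varepsilon(\zeta)^2d\zeta/\zeta$, rotate the contour to $\arg\zeta=\pi/2-\phi$. This is allowed by (c), and shows that the integral has modulus at most $A$. Since $2h^2=|g|^2+\mathrm{Re}\,g^2$,
$$\big|\,2\|h_\phi\|_\varepsilon^2-\|g_\phi\|_\varepsilon^2\,\big|\le A.\tag{4}$$

*Step 2: convexity.* We claim that
$$\|g_\phi\|_\varepsilon^2\le L_\varepsilon(\phi)\le X(\varepsilon)^{1-2\phi/\pi}A^{2\phi/\pi},\qquad0<\phi\le\pi/2.\tag{5}$$
The first inequality holds because $F_\varepsilon(r)\le|F_\varepsilon(re^{i\phi})|$.

By (b), (c) and Phragmén–Lindelöf, $g(z)e^{-\varepsilon z}(1+z)^{-n}$ is bounded in each sector $\delta\le\phi\le\pi/2$. The three lines theorem, applied to the $L^2(dt)$-valued function $\zeta\mapsto(gF_\varepsilon)(e^{t+\zeta})$, therefore shows that $L_\varepsilon$ is logarithmically convex on $[\delta,\pi/2]$. We have $L_\varepsilon(\pi/2)\le A$. Also $|1+re^{i\delta}|\ge(1+r)\cos(\delta/2)$, so by (4)
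$$L_\varepsilon(\delta)\le\cos(\delta/2)^{-2n'-2}\big(2\|h_\delta\|^2_{\varepsilon\cos\delta}+A\big).$$
As $\delta\to0$, the right side tends to $X(\varepsilon)$ by dominated convergence. This proves (5).

*Step 3: subharmonicity.* The function $V_\varepsilon(\phi)=\|v_\phi\|_\varepsilon^2$ is even and continuous. Let $w(t)=F_\varepsilon(e^t)^2$ and $0<\eta<1$. With $r=e^t$,
$$|w''(t)|\le C(1+\varepsilon r)^2w(t)\le C\eta^{-2}F_{(1-\eta)\varepsilon}(r)^2 .$$
The function $v(e^{t+i\phi})^2$ is subharmonic in $(t,\phi)$. Integrating its Laplacian against $w$, which (c) justifies, gives $V_\varepsilon''\ge-C\eta^{-2}V_{(1-\eta)\varepsilon}$ in the sense of distributions. An even convex function is smallest at $0$. Hence
$$V_\varepsilon(0)\le V_\varepsilon(\phi)+C\eta^{-2}\int_0^\phi(\phi-\psi)\,V_{(1-\eta)\varepsilon}(\psi)\,d\psi.\tag{6}$$

*Step 4: $X$ is bounded.* Write $X=X(\varepsilon)$ and $X_*=X((1-\eta)\varepsilon)$, and suppose $X\ge e^{\pi/2}A$. Then (5) gives $\|g_\phi\|_\varepsilon^2\le e^{-\phi}X$. By (a), (4) and (5),
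$$2V_\varepsilon(0)\ge X-C\sqrt X,\qquad 2V_\varepsilon(\phi)\le e^{-\phi}X+C\sqrt X\log^2(4/\phi),$$
and $V_{(1-\eta)\varepsilon}(\psi)\le CX_*\log^2(4/\psi)$. Inserting these bounds in (6) gives
$$(1-e^{-\phi})X\le C\log^2(4/\phi)\,\big(\sqrt X+\eta^{-2}\phi^2X_*\big).$$
Choose $\phi=X^{-1/4}$ and $\eta=X^{-1/10}$. Then
$$X^{3/4}\le C\log^2X\,\big(X^{1/2}+X^{-3/10}X_*\big).$$
Since $\frac34+\frac3{10}>1$, there is $X_0>1$, independent of $\varepsilon$, such that
$$X(\varepsilon)\ge X_0\quad\Longrightarrow\quad X\big((1-X(\varepsilon)^{-1/10})\,\varepsilon\big)\ge2X(\varepsilon).$$

Suppose $X(\varepsilon_0)\ge X_0$, and put $\varepsilon_{j+1}=(1-X(\varepsilon_j)^{-1/10})\varepsilon_j$. Then $X(\varepsilon_j)\ge2^jX_0$, so $\varepsilon_j$ decreases to a limit $\varepsilon_\infty>0$. Monotonicity gives $X(\varepsilon_\infty)=\infty$, a contradiction.

Thus $X(\varepsilon)\le X_0$ for all $\varepsilon$, and $L_\varepsilon(\phi)\le X_0$ by (5). Let $\varepsilon\to0$ and integrate over $\phi$. ∎

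## 4. Reduction to minimal exponential type

Put $D=\tilde M-M$.

**Proposition 5.** *Assume (N), (G), and one of the following:*

* *(L) condition (iii) of Theorem 1 holds with $\gamma=1$ and $f=0$;*
* *(Z) $D=0$ (here $I$ and $\tilde I$ may be disjoint).*

*Then for all $x\in I$ and $\tilde x\in\tilde I$,*
$$\log\left|\frac{\tilde E(z,\tilde x)}{E(z,x)}\right|=(\tilde x-x)y+o(r)\quad\text{uniformly in }y\ge0.\tag{7}$$
*In case (L), also*
$$|D(z)|\,|E(z,c)\tilde E(z,c)|\le C_\varepsilon\Lambda(z)e^{\varepsilon r}\quad\text{in }\mathbb C_+,\text{ for every }\varepsilon>0.\tag{8}$$

*Proof.* By (2), it suffices to prove (7) for one pair $x,\tilde x$. In case (L) take $x=\tilde x=c$. In case (Z) take any pair and set $R=0$, $s=1$. Put $d=\tilde x-x$ and
$$g=\log\frac{\tilde E(\cdot,\tilde x)}{E(\cdot,x)},\qquad h=\mathrm{Re}\,g,\qquad P=(\tilde\Theta\ \ \tilde\Phi)(\cdot,\tilde x)\;(\Theta\ \ \Phi)(\cdot,x)^{-1},\qquad v=\log\|P\|.$$
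The matrix $P$ is real entire with determinant $1$. So $v\ge0$ is continuous and subharmonic in $\mathbb C$, and $v(\bar z)=v(z)$.

*Step 1: $v$ is close to $|h|$.* We have $P\Phi=\tilde\Phi$ and $\|P^{-1}\|=\|P\|$, so $|h|\le v+C$. Also $P\Psi=\tilde\Psi-D\tilde\Phi$. Every $\xi\in\mathbb C^2$ equals $W(\xi,\Phi)\Psi+W(\Psi,\xi)\Phi$, so
$$P\xi=W(\xi,\Phi)\tilde\Psi+W(\Psi,\xi)\tilde\Phi-D\,W(\xi,\Phi)\tilde\Phi .$$
By (3),
$$\Big|\,\|P\|-|D||\Phi||\tilde\Phi|\,\Big|\le C\Lambda e^{|h|},\qquad|D||\Phi||\tilde\Phi|\le C\Lambda^2|R|e^{|h|}.\tag{9}$$
Together with (1), this gives
$$|h|-C\le v\le|h|+\log^+|R|+2\log\Lambda+C\le|h|+C\big(1+r^s+\log^+(1/y)\big).\tag{10}$$

*Step 2: $v=O(r^\sigma)$ for every $\sigma>s$.* For $r\ge1$, the sub-mean value inequality and (10) give
$$v(z)\le Cr^{-2}\iint_{|\zeta|<2r,\ \mathrm{Im}\,\zeta>0}|h|+Cr^s.\tag{11}$$
By (G), $v\le\exp o(r^\beta)$. The same bound then holds for $|h|$. By the interior estimate of $g'$ in terms of $h$, it holds for $|g|$ in proper sectors.

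Let $p=2\theta/\pi$, so that $p\beta\le1$. The functions $g(\zeta^p)$ and $v(\zeta^p)$ satisfy the hypotheses of Lemma 4 with $n=ps$. Indeed, (a) follows from (10) and from continuity near $0$, (b) follows from (N), and (c) was just shown. The sector $\theta\le\phi\le\pi$ is treated in the same way, using $\overline{g(-\bar z)}$ and $v(-\bar z)$. Hence
$$\int_0^\pi\!\!\int_1^\infty|g(re^{i\phi})|^2r^{-2\sigma}\frac{dr}r\,d\phi<\infty\qquad(\sigma>s).$$
Now (11) and Cauchy–Schwarz give $v=O(r^\sigma)$.

*Step 3: propagation from the ray.* Let $\Omega=\{\frac12<|z|<2\}\cap\mathbb C_+$, and let $S$ be a proper sector. For each $\delta>0$ there is $C_\delta$ such that every $G$ holomorphic in $\Omega$ satisfies
$$\max_{z\in S,\,|z|=1}|G(z)|\le\delta\sup_\Omega|\mathrm{Re}\,G|+C_\delta\sup_{1/2<t<2}|G(te^{i\theta})| .$$
Otherwise there would be functions $G_j$ with left side $1$, with $|\mathrm{Re}\,G_j|\le1/\delta$, and with $G_j\to0$ on a segment. This contradicts Vitali's theorem.

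Apply the inequality to $G(z)=g(rz)+i\,d\,rz$, and let $B(r)=\max_{|z|\le r}v$. By (N) and (10),
$$|g(z)+i\,d\,z|\le\delta\big(B(2r)+Cr\big)+C_\delta\,o(r),\qquad z\in S,\ r\ge1.\tag{12}$$

*Step 4: $v=O(r)$.* There are $\sigma>s$ and finitely many rays in $\mathbb C_+$ on which $\log^+|R|=O(r)$ and which, with their conjugates, cut the plane into sectors of opening less than $\pi/\sigma$. For $s>1$ take the rays in (iii). For $s=1$ any sufficiently fine system works, by (1).

For $\eta>0$ put $w_\eta(r)=1+r+\eta r^\sigma$ and $K_\eta=\sup_{\mathbb C}v/w_\eta$. This is finite by Step 2. By (10) and (12), on the rays and their conjugates
$$v\le(2^\sigma\delta K_\eta+C'_\delta)\,w_\eta,$$
with $C'_\delta$ independent of $\eta$. In one of the sectors, with bisector $\phi_0$, the harmonic function
$$1+r\cos(\phi-\phi_0)+\eta r^\sigma\cos\sigma(\phi-\phi_0)$$
lies between $c_0w_\eta$ and $w_\eta$, where $c_0>0$ depends only on $\sigma$ and the rays. Phragmén–Lindelöf gives
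$$K_\eta\le c_0^{-1}(2^\sigma\delta K_\eta+C_\delta').$$
Taking $\delta$ small bounds $K_\eta$ independently of $\eta$. Hence $v=O(r)$. Since $\delta$ in (12) is arbitrary,
$$g(z)=-i\,d\,z+o(r)\quad\text{uniformly in proper sectors.}\tag{13}$$

*Step 5: the indicator.* The entries of $P$ have exponential type. So $\kappa(\phi)=\limsup_{r\to\infty}v(re^{i\phi})/r$ is the support function of a compact convex set, and $v\le\kappa(\phi)r+o(r)$ uniformly in $\phi$. It is even and nonnegative.

In case (Z), (10) and (13) give $\kappa=|d\sin\phi|$. Hence $|h|\le|d|y+o(r)$ uniformly for $y\ge0$. Using this bound where $y\le\delta r$ and (13) elsewhere, and letting $\delta\to0$, we get (7).

In case (L), $d=0$, and $\kappa$ vanishes on the rays of (iii). If the openings are less than $\pi$, trigonometric convexity gives $\kappa\equiv0$.

It remains to treat the imaginary axis alone. Then $\kappa(\pm\pi/2)=0$, so the convex set lies on the real line and $\kappa(\phi)=\kappa(0)\cos\phi$ for $|\phi|\le\pi/2$. Take $c'<c$ in $I\cap\tilde I$, and let $\kappa_1$ be the indicator of the matrix $P$ formed at $x=\tilde x=c'$. At both $c$ and $c'$, (2), (9) and (13) give
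$$\log\|P\|=\log^+\big(|D||\Phi||\tilde\Phi|\big)+o(r)$$
on nonreal rays. By (2) and continuity of the indicators,
$$\kappa_1(\phi)=\max\big(0,\ \kappa(\phi)-2(c-c')|\sin\phi|\big).$$
If $\kappa(0)>0$, this violates $\kappa_1(\phi)+\kappa_1(-\phi)\ge2\kappa_1(0)\cos\phi$ for small $\phi>0$. So $\kappa(0)=0$. Likewise $\kappa(\pi)=0$, and again $\kappa\equiv0$.

Thus $v=o(r)$ in case (L). Now (7) follows from (10), and (8) from (9). ∎

## 5. Proofs of Theorems 1 and 2

The estimates (7) and (8) contain factors $e^{o(r)}$, for which no logarithmic integral need converge. We absorb them with a Gaussian, as in the heat kernel approach to hyperfunctions [14].

**Lemma 6.** *Let $N$ have jump $\nu$, with $\int e^{-t\lambda^2}d|\nu|<\infty$ for all $t>0$. Suppose there is $\ell>0$ such that*
$$|N(z)|\le C_\varepsilon\Lambda(z)e^{\varepsilon r-\ell y}\quad\text{in }\mathbb C_+,\text{ for every }\varepsilon>0.$$
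*Then $\int e^{-t\lambda^2}d\nu\to0$ as $t\downarrow0$. If $\nu=0$, then $N=0$.*

*Proof.* Integrate $(1-z^2/T^2)e^{-tz^2}N(z)$ clockwise around the rectangle with corners $\pm T\pm iY$. The first factor vanishes where the contour crosses $\mathbb R$. So the definition of the jump and Fubini's theorem give the value
$$2\pi i\int_{-T}^T(1-\lambda^2/T^2)e^{-t\lambda^2}d\nu.$$
As $T\to\infty$, the integrals over the vertical sides tend to $0$. Thus for $Y\ge1$,
$$\Big|\int e^{-t\lambda^2}d\nu\Big|\le C_\varepsilon e^{(\varepsilon-\ell)Y+tY^2}\int_{\mathbb R}e^{\varepsilon|\lambda|-t\lambda^2}d\lambda\le C'_\varepsilon\, t^{-1/2}\exp\Big((\varepsilon-\ell)Y+tY^2+\frac{\varepsilon^2}{4t}\Big).$$
For $Y=\ell/(2t)$ and $\varepsilon=\ell/4$, the exponent is $-7\ell^2/(64t)$. This proves the first claim.

If $\nu=0$, then $N$ is entire. The sub-mean value inequality for $\log|N|$ shows that $N$ has minimal exponential type. It tends to $0$ along the imaginary axis, so $N=0$ by Phragmén–Lindelöf. ∎

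### Proof of Theorem 1

**(iii) ⇒ (i).** Replace $(\tilde\Theta,\tilde\Phi)$ by $(\gamma\tilde\Theta+f\tilde\Phi/\gamma,\ \tilde\Phi/\gamma)$. This reduces us to $\gamma=1$ and $f=0$, so (7) and (8) hold.

Let $u$ and $w$ be real $L^2$ functions with compact support in $I$ and $\tilde I$, respectively. Then $Uu$ and $\tilde Uw$ are real entire. If $u$ vanishes to the right of $x_1$, then (2) gives $|Uu(z)|\le C|E(z,x_1)|$ for $y\ge0$, and similarly for $w$. By (F2) and (7), all such transforms are square integrable against $e^{-t\lambda^2}d(\rho+\tilde\rho)$.

Suppose $\operatorname{supp}u$ lies strictly to the left of $\operatorname{supp}w$. The function
$$N(z)=Uu(z)\int\tilde\Psi(z,x)^Tw(x)\,dx$$
has jump $(Uu)(\tilde Uw)\tilde\rho$. By (2), (3) and (7), it satisfies the bound of Lemma 6, with $\ell$ the distance between the supports. This and the symmetric argument give
$$\lim_{t\downarrow0}\int(Uu)(\tilde Uw)e^{-t\lambda^2}d\tilde\rho=0\quad\text{if }\operatorname{supp}u<\operatorname{supp}w,\tag{14}$$
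$$\lim_{t\downarrow0}\int(Uu)(\tilde Uw)e^{-t\lambda^2}d\rho=0\quad\text{if }\operatorname{supp}w<\operatorname{supp}u.\tag{15}$$

Next, let each of $F,G$ be a transform, by $U$ or by $\tilde U$, of such a function supported strictly to the left of $c$. By (2), (7) and (8), Lemma 6 applies to $N=FGD$. Hence
$$\lim_{t\downarrow0}\int FG\,e^{-t\lambda^2}d(\tilde\rho-\rho)=0.\tag{16}$$

Take $F=G=Uu$. Monotone convergence and (F1) give $\|Uu\|_{L^2(\tilde\rho)}=\|u\|$. So $\mathcal Wu=\tilde U^{-1}(Uu)$ extends to a real isometry
$$\mathcal W:L^2((a,c),\mathbb C^2)\to L^2(\tilde I,\mathbb C^2).$$
Let $\operatorname{supp}u\subset[x_0,x_1]\subset(a,c)$. By (14), $\mathcal Wu$ vanishes to the right of $x_1$. By (15) and (16), it vanishes to the left of $x_0$. Since $\mathcal W$ is injective, $\tilde a\le a$. The estimates (7) and (8) are symmetric in the two operators, so $a=\tilde a$.

Thus $\mathcal W$ acts in $L^2((a,c),\mathbb C^2)$ and commutes with multiplication by indicator functions of intervals. It is therefore multiplication by a measurable real orthogonal matrix $\Gamma(x)$.

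For $u$ as above, the real entire function $F=Uu-\tilde U(\Gamma u)$ vanishes $\tilde\rho$-almost everywhere. So $N=F\,\tilde\Psi_1(\cdot,c)$ has jump $0$. It satisfies the bound of Lemma 6 with $\ell=c-x_1$, and hence $F\equiv0$. Since $u$ is arbitrary, for each $z$
$$\tilde\Phi(z,x)=\Gamma(x)\Phi(z,x)\quad\text{for a.e. }x\in(a,c).\tag{17}$$

By (F4), the matrices $(\Phi(i,x)\ \ \Phi(-i,x))$ and $(\tilde\Phi(i,x)\ \ \tilde\Phi(-i,x))$ are invertible, and the ratio of their determinants is positive. So $\Gamma$ has a locally absolutely continuous representative with determinant $1$, say $\Gamma=e^{\omega(x)J}$, and (17) holds everywhere. Differentiating (17) gives
$$\tilde Q=\Gamma Q\Gamma^{-1}+\omega'\mathbf 1 .$$
Taking traces gives $\omega'=0$. The boundary conditions at $a$ are generated by $\Phi$ and $\tilde\Phi$, so (i) follows.

In the original normalization, $\tilde\Phi=\gamma\Gamma\Phi$ and so $\tilde E=\gamma e^{i\omega}E$. If $\tilde\Phi_1/\Phi_1\to1$ on the ray, then $\tilde E/E\to1$ there by (F4). Hence $\gamma e^{i\omega}=1$. This proves the last assertions of the theorem.

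**(i) ⇒ (ii).** On $(a,c]$, both $\Gamma\Phi$ and $\tilde\Phi$ are nowhere vanishing real entire solutions for $\tilde\tau$ that lie in the domain of $\tilde H$ near $a$. After replacing $\Gamma$ by $-\Gamma$ if necessary, we get $\tilde\Phi=e^k\Gamma\Phi$ with $k$ real entire.

By (G), the mean value property and the Borel–Carathéodory inequality, $|k|\le\exp o(r^\beta)$. By (N), the entire function $(k(z)-k(0))/z$ tends to $0$ on the rays $\phi=\pm\theta$. These rays bound two sectors of opening at most $\pi/\beta$. Phragmén–Lindelöf and Liouville's theorem show that $k$ is constant. Put $\gamma=e^k$.

Comparing Wronskians gives $\gamma\Gamma^{-1}\tilde\Theta=\Theta-f\Phi$ with $f$ real entire. Therefore
$$\gamma\Gamma^{-1}\tilde\Psi-\Psi=(\gamma^2\tilde M-M-f)\Phi .$$
At $x=c$ this yields $|R|\le|\tilde\Phi||\tilde\Psi|+|\Phi||\Psi|$. Now (ii) follows from (3) and the sentence after it.

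**(ii) ⇒ (iii)** is immediate. ∎

### Proof of Theorem 2

By (F3), $\tilde M-M$ is real entire. After changing $\tilde\Theta$ we may assume $D=0$. Proposition 5 gives (7), and hence (14) and (15), whose proofs did not use (8). If $I$ and $\tilde I$ were disjoint, these relations would make two dense subspaces of $L^2(\rho)$ orthogonal. So $I\cap\tilde I\neq\emptyset$.

Theorem 1 now applies at every $c\in I\cap\tilde I$, with $\gamma=1$ and $R=0$. By symmetry assume $b\le\tilde b$. We obtain $a=\tilde a$ and $\tilde\Phi=\Gamma\Phi$ on $I$. So $\tilde U^{-1}U$ is multiplication by $\Gamma$ followed by extension by zero. By (F1), this map is onto $L^2(\tilde I,\mathbb C^2)$ and intertwines $H$ and $\tilde H$. Hence $b=\tilde b$ and $\tilde H=\Gamma H\Gamma^{-1}$. The last claim follows from the last claim of Theorem 1. ∎

## 6. Sharpness

We apply Marchenko's inverse scattering equations to a unimodular reflection coefficient. For a related general construction from unimodular functions, see Suzuki [13].

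**Proposition 7.** *Let $k$ be an odd real entire function. Suppose $e^{2ik}$ is bounded for $0\le y\le1$ and is $O(e^{-n|\lambda|})$ on $y=1$ for every $n$. Then there is a Dirac operator $\tilde H$ on $\mathbb R$, with smooth trace-free potential and a real entire system $\tilde\Theta,\tilde\Phi$, such that $\tilde M=i$ in $\mathbb C_+$ and, for each $x$,*
$$\tilde E(z,x)=e^{-ik(z)-izx}(1+o(1))\quad\text{as }z\to\infty,\text{ uniformly in }y\ge0.\tag{18}$$

*Proof.* Put $p_x(z)=e^{2ik(z)+2izx}$ and
$$\check B(z)=\int_0^\infty B(t)e^{izt}dt,\qquad\mathcal FG(t)=\frac1{2\pi}\int_{\mathbb R}G(\lambda)e^{i\lambda t}d\lambda,\qquad K(t)=\frac1{2\pi}\int_{y=1}e^{2ik(z)+izt}dz .$$
The function $K$ is real and smooth, and $|K^{(j)}(t)|\le C_je^{-t}$. A contour shift gives $\mathcal Fp_x=e_x:=K(\cdot+2x)$ in the sense of distributions. Let $K_x$ be the Hilbert–Schmidt operator on $L^2(0,\infty)$ with kernel $K(t+t'+2x)$.

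*Step 1: $\|K_x\|<1$.* The function $K_xB$ is the restriction to $t>0$ of $\mathcal F(p_x\check B)$, whose norm in $L^2(\mathbb R)$ is $\|B\|$. Shifting the integral to $y=1$ shows that $\mathcal F(p_x\check B)$ is entire in $t$. So it cannot vanish on $t<0$ unless $B=0$. Thus $\|K_xB\|<\|B\|$ for $B\ne0$, and compactness gives $\|K_x\|<1$.

*Step 2: the potential.* Let $A(x,\cdot)$, $B(x,\cdot)$ be the unique solution in $L^2(0,\infty)$ of
$$A+K_xB=0,\qquad B+e_x+K_xA=0.\tag{19}$$
These equations show that $A$ and $B$ are real and smooth, with all derivatives $O(e^{-t})$ locally uniformly in $x$. They also give $|A|+|B|=O(e^{-t-2x})$ as $x\to+\infty$. Put $q(x)=-2B(x,0)$.

Apply $\partial_x$ to the first equation and integrate by parts. Apply $\partial_x-2\partial_t$ to the second. The result is
$$\partial_xA+qe_x+K_x(\partial_x-2\partial_t)B=0,\qquad(\partial_x-2\partial_t)B+K_x\partial_xA=0 .$$
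By uniqueness in (19), $\partial_xA=qB$ and $(\partial_x-2\partial_t)B=qA$. Hence
$$\partial_x\check A=q\check B,\qquad\partial_x\check B+2iz\check B=q(1+\check A).$$
For $y\ge0$ define $\tilde\Psi$ by
$$\tilde\Psi_2-i\tilde\Psi_1=2ie^{ik+izx}\check B,\qquad\tilde\Psi_2+i\tilde\Psi_1=2ie^{ik+izx}(1+\check A).$$
The preceding identities say that $\tilde\tau\tilde\Psi=z\tilde\Psi$, where $\tilde Q=\begin{pmatrix}0&q\\q&0\end{pmatrix}$. For $y>0$, $\tilde\Psi$ is square integrable near $+\infty$. A Dirac expression is in the limit point case at infinite endpoints [10], so $\tilde\tau$ has a unique self-adjoint realization $\tilde H$.

*Step 3: the entire solution.* For real $\lambda$ put $\tilde\Phi=\mathrm{Im}\,\tilde\Psi$. Letting $x\to+\infty$ gives $W(\tilde\Psi,\tilde\Phi)=1$, so $\tilde\Phi$ never vanishes. On the real line,
$$\tilde E=e^{-ik-i\lambda x}(1+G_1),\qquad\tilde E^\#=e^{-ik-i\lambda x}G_2,$$
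where
$$G_1=\overline{\check A}+p_x\check B,\qquad G_2=\overline{\check B}+p_x(1+\check A).$$
Equations (19) say that $\mathcal FG_1$ and $\mathcal FG_2$ vanish on $t>0$. So $G_1$ and $G_2$ extend to bounded holomorphic functions in $\mathbb C_+$, continuous up to $\mathbb R$. The function $G_1$ tends to $0$ at infinity on $\mathbb R$, and hence in the closed half-plane. By Schwarz reflection, $\tilde\Phi$ is real entire, and (18) holds. By analytic continuation, $\tilde\Phi$ solves the equation for all $z$.

The function $1+G_1$ has no real zeros. It depends continuously on $x$ in the supremum norm and tends uniformly to $1$ as $x\to+\infty$. By the argument principle, it has no zeros in $\mathbb C_+$. Therefore $\tilde\Phi$ vanishes nowhere, and $\tilde E^\#/\tilde E=G_2/(1+G_1)$ is bounded in $\mathbb C_+$. This quotient is unimodular on $\mathbb R$, so $|\tilde E^\#|\le|\tilde E|$ in $\mathbb C_+$.

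The differential equation gives $\partial_x(|\tilde E|^2-|\tilde E^\#|^2)=4y|\tilde\Phi|^2$. Hence
$$\int_{-\infty}^x|\tilde\Phi(z,x')|^2dx'\le\frac{|\tilde E(z,x)|^2-|\tilde E^\#(z,x)|^2}{4y},\qquad y>0 .$$
By symmetry and Fatou's lemma, $\tilde\Phi$ is square integrable near $-\infty$ for every $z$. So $\tilde H$ belongs to our class, and a second solution $\tilde\Theta$ exists [1, Lemma 2.2 and Remark 2.7].

*Step 4: the Weyl function.* The identity $W(\tilde\Psi,\tilde\Phi)=1$ extends to $\mathbb C_+$. Thus $\tilde M=W(\tilde\Theta,\tilde\Psi)$. This function is continuous up to $\mathbb R$, where $\mathrm{Im}\,\tilde M=W(\tilde\Theta,\tilde\Phi)=1$. So $\tilde M-i$ extends to a real entire function, which we absorb into $\tilde\Theta$. ∎

**Proof of Theorem 3.** The free operator has $E=e^{-izx}$. By (18) and (F4), $\tilde\Phi_1/\Phi_1=e^{-ik}(1+o(1))$ in proper sectors.

For (a) we may assume $\varepsilon\le1$. Take
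$$k(z)=\frac{\cosh\varepsilon z-1}{z}=\int_0^\varepsilon\sinh(tz)\,dt .$$
Then $\mathrm{Im}\,k=\int_0^\varepsilon\cosh(t\lambda)\sin(ty)\,dt$ is nonnegative for $0\le y\le1$ and grows exponentially on $y=1$. So Proposition 7 applies. Since $|k|\le e^{\varepsilon r}$ and $k(iy)\to0$, claim (a) follows.

For (b) take $k(z)=z^3$. Then $\mathrm{Im}\,k=3\lambda^2y-y^3$, so Proposition 7 applies, and $k$ is real on the ray $\phi=\pi/3$. ∎

**Remark.** The normalization needs only one ray, but for general $s$ the estimate on $R$ in (iii) needs several. Take any two operators regular at $a$, with the same constant initial values for $\Phi$ and $\tilde\Phi$. By (F3), there is a real entire $f$ with
$$\tilde M(z)-M(z)-f(z)=e^{z^2}\int\frac{e^{-t^2}\,d(\tilde\rho-\rho)(t)}{t-z}.$$
Then (1) holds with $s=2$, and $R\to0$ on every ray with $\pi/4<\phi<3\pi/4$, whatever the potentials are.
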